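# Exponential Stability of Primal-Dual Gradient Flow Dynamics for Multi-Block Convex Problems: Exact Conditions and Sharp Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the primal-dual gradient flow of the proximal augmented Lagrangian is exponentially stable for convex problems with several smooth and nonsmooth blocks. Earlier guarantees for this flow need structural assumptions and sufficiently slow dual dynamics. We show that global (semi-global) exponential stability is equivalent to a global (local) error bound for the KKT system, for every time constant and penalty parameter. Under the rank and range conditions of Ozaslan, Patrinos, and Jovanović, we give an explicit decay exponent that is always at least 63% of the best worst-case exponent. We obtain the optimal exponent for slow dual dynamics and an asymptotically optimal one for fast dual dynamics. The worst-case exponent of quadratic problems is shown to be invalid in general. Finally, we prove that neither structural condition can be dropped for any choice of constraint matrices, and that group lasso penalties can destroy exponential convergence.

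## I. Introduction

We consider problems of the form
$$
\operatorname*{minimize}_{x,z}\ \ f(x)+g(z)\qquad\text{subject to}\quad Ex+Fz=q, \tag{1}
$$
where $f(x)=\sum_{i=1}^k f_i(x_i)$ and $g(z)=\sum_{j=1}^\ell g_j(z_j)$. The $f_i$ are smooth and convex, and the $g_j$ are convex but possibly nonsmooth. The matrices $E=[E_1\cdots E_k]$ and $F=[F_1\cdots F_\ell]$ are partitioned accordingly. Either group of blocks may be absent. Examples include consensus optimization, regularized regression, and problems with linear inequalities.

Primal-dual gradient flows go back to [2]. The proximal augmented Lagrangian [3] extends them to nonsmooth objectives. Ozaslan, Patrinos, and Jovanović [1] applied this flow to (1). Their main result gives global exponential stability under a rank condition and a range condition on $E$ and $F$. It requires the time constant $\alpha$ of the dual dynamics to be small, although their experiments suggest that this is unnecessary.

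We remove this restriction, identify the exact condition for exponential stability, and determine the rate up to an absolute constant.

- Theorem 1 shows that exponential stability is equivalent to an error bound for the KKT system. It needs no structural assumptions and no restrictions on the parameters.
- Theorem 2 gives an explicit exponent under the assumptions of [1], for every $\alpha>0$. It exceeds $0.63\rho_0$, where $\rho_0=\min(m/2,\alpha\nu)$ and $m,\nu$ are explicit primal and dual curvatures. For small $\alpha$, the exponent $\rho_0$ is attained.
- Theorem 3 shows that $\rho_0$ cannot be exceeded and that it is the exact worst-case exponent for quadratic problems. It also disproves the natural conjecture that $\rho_0$ is valid for all problems.
- Theorem 4 shows that, for any constraint matrices, the two assumptions of [1] are necessary and sufficient for a guarantee that covers all admissible objectives.
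- Theorem 5 gives a group lasso problem with solutions that do not converge exponentially. Hence the group lasso case of [1, Thm. 2] needs an additional hypothesis.

Section II gives background, Section III states the results, and Section IV relates them to earlier work. Sections V and VI contain the proofs, and Section VII concludes. The lemmas are proved in the Appendix.

*Notation:* Norms are Euclidean unless indicated. The range and null space of $A$ are $\mathcal R(A)$ and $\mathcal N(A)$. Its largest and smallest nonzero singular values are $\bar\sigma(A)$ and $\underline\sigma(A)$. Distances to sets are not squared.

## II. Background and motivation

### A. Optimality conditions

The following assumption is in force throughout.

**Assumption 1.** Each $f_i$ is convex with an $L_i$-Lipschitz gradient, and each $g_j$ is closed, proper, and convex. Problem (1) has a solution, and it has a feasible point with $z\in\operatorname{ri}\operatorname{dom}g$.

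The KKT system
$$
\nabla f(x)+E^T\lambda=0,\quad y+F^T\lambda=0,\quad z-\operatorname{prox}_g(z+y)=0,\quad Ex+Fz-q=0 \tag{2}
$$
is then solvable. Let $\operatorname{res}$ be the norm of the four stacked left-hand sides, and let $p^\star$ be the optimal value of (1).

### B. Proximal augmented Lagrangian

For $\mu>0$ and $r=(z-w,\,Ex+Fz-q)$, define
$$
\mathcal L_\mu(x,z;y,\lambda)=\min_w\Big\{f(x)+g(w)+\langle (y,\lambda),r\rangle+\tfrac1{2\mu}\|r\|^2\Big\}. \tag{3}
$$
The minimum is attained at $w=\operatorname{prox}_{\mu g}(z+\mu y)$. From now on, $w$ and $r$ denote the corresponding values.

The function $\mathcal L_\mu$ is convex in $(x,z)$, concave in $(y,\lambda)$, and has a Lipschitz gradient [1], [3]. With $(\hat y,\hat\lambda)=(y,\lambda)+r/\mu$,
$$
\nabla_x\mathcal L_\mu=\nabla f(x)+E^T\hat\lambda,\quad \nabla_z\mathcal L_\mu=\hat y+F^T\hat\lambda,\quad \nabla_{y,\lambda}\mathcal L_\mu=r,\quad \hat y\in\partial g(w). \tag{4}
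$$

### C. Primal-dual gradient flow dynamics

For $\alpha>0$, the dynamics are
$$
(\dot x,\dot z)=-\nabla_{x,z}\mathcal L_\mu,\qquad (\dot y,\dot\lambda)=\alpha\nabla_{y,\lambda}\mathcal L_\mu. \tag{5}
$$
We use the coordinates
$$
u=(x,z),\qquad v=(y,\lambda)/\sqrt\alpha,\qquad \psi=(u,v),\qquad H(u,v)=\mathcal L_\mu(x,z;y,\lambda)-p^\star .
$$
Then (5) reads $\dot\psi=-G(\psi)$, where $G=(\nabla_uH,-\nabla_vH)$.

The equilibria are the solutions of (2), which are the saddle points of $H$. They form a closed convex set $\Psi^\star=\mathcal P^\star\times\mathcal D^\star$, and $H(u^\star,v)\le0\le H(u,v^\star)$ for $(u^\star,v^\star)\in\Psi^\star$. We write $\operatorname{dist}(\psi)=\operatorname{dist}(\psi,\Psi^\star)$ and exclude the trivial case $G\equiv0$. Every solution converges to a point of $\Psi^\star$ [1, Thm. 1].

Convexity and concavity give, for any two points,
$$
\langle G(\psi),\psi-\psi'\rangle\ \ge\ H(u,v')-H(u',v). \tag{6}
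$$
Hence $G$ is monotone and the distance between two solutions does not increase. In particular, neither $\operatorname{dist}(\psi(t))$ nor the speed $\|G(\psi(t))\|$ increases.

For $\gamma>0$, the resolvent $J_\gamma(\phi)$ is the unique $\phi'$ with $G(\phi')=\gamma(\phi-\phi')$. It is nonexpansive and fixes every point of $\Psi^\star$.

## III. Main results

For $R\in(0,\infty]$, call (5) *exponentially stable on radius $R$* if there are $M,\rho>0$ such that
$$
\operatorname{dist}(\psi(t))\le M\mathrm e^{-\rho t}\operatorname{dist}(\psi(0))\qquad\text{whenever } t\ge0 \text{ and } \operatorname{dist}(\psi(0))\le R. \tag{7}
$$
The stability is global (GES) if this holds for $R=\infty$, semi-global if it holds for each finite $R$, and local (LES) if it holds for some $R$. An exponent $\rho$ is *valid* if (7) holds with $R=\infty$ and some $M$.

The *halving time* $T_R$ is the infimum of the times $T$ such that $\operatorname{dist}(\psi(T))\le\frac12\operatorname{dist}(\psi(0))$ whenever $\operatorname{dist}(\psi(0))\le R$. We compare it with an error bound modulus and a primal growth modulus,
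$$
\kappa_R=\inf_{0<\operatorname{dist}(\psi)\le R}\frac{\|G(\psi)\|}{\operatorname{dist}(\psi)},\qquad
\beta_R=\inf_{\substack{v^\star\in\mathcal D^\star\\ 0<\operatorname{dist}(u,\mathcal P^\star)\le R}}\frac{2H(u,v^\star)}{\operatorname{dist}^2(u,\mathcal P^\star)}. \tag{8}
$$

**Theorem 1 (Characterization).** *Let $\alpha,\mu>0$ and $R\in(0,\infty]$. Every solution with $\operatorname{dist}(\psi(0))\le R$ satisfies*
$$
\operatorname{dist}^2(\psi(t))\le2\,\mathrm e^{-\min(\kappa_R,\beta_R)\,t/10}\operatorname{dist}^2(\psi(0)). \tag{9}
$$
*Moreover,*
$$
\frac1{2\kappa_R}\le T_R\le\frac{21}{\min(\kappa_R,\beta_R)},\qquad \beta_R\ge\frac{\kappa_R^2}{4(\kappa_R+\alpha\mu)}. \tag{10}
$$
*Consequently:*

*(a) The dynamics are GES if and only if $\operatorname{dist}\le C\operatorname{res}$ everywhere, for some $C$.*

*(b) They are semi-GES if and only if they are LES. This happens if and only if $\operatorname{dist}\le C\operatorname{res}$ on $\{\operatorname{dist}\le R\}$, for some $C$ and $R>0$.*

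*(c) None of these properties depends on $\alpha$ or $\mu$.*

*Proof.* See Section V-A.

Let $\beta_d$ be the quadratic growth modulus of the dual function. Thus $\beta_d$ is the largest constant such that $\inf_uH(u,v)\le-\frac{\alpha\beta_d}2\operatorname{dist}^2(v,\mathcal D^\star)$ for all $v$. Neither $\beta_d$ nor $\beta_\infty$ depends on $\alpha$.

**Corollary 1 (Unique primal solution).** *If $\mathcal P^\star$ is a singleton, then (5) is GES if and only if $\beta_\infty>0$ and $\beta_d>0$. Furthermore,*
$$
\frac1{4\alpha\beta_d}\le T_\infty\le\frac{84}{\min(\beta_\infty,\alpha\beta_d)} .
$$

For $\alpha\le\beta_\infty/\beta_d$, this determines the halving time of each individual problem up to an absolute constant.

**Corollary 2 (Semi-GES).** *Let $f(x)=h(Ax)$, where $h$ is strongly convex with a Lipschitz gradient. Let $g$ be piecewise linear-quadratic, for example polyhedral. Then (5) is semi-GES for all $A,E,F$ and all $\alpha,\mu>0$. If $g$ is quadratic or absent, then (5) is GES.*

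Both corollaries are proved in Section V-B. We now turn to the structural assumptions of [1].

**Assumption 2 (Rank).** There are index sets $I,J$ such that $f_i$ is strongly convex for $i\notin I$ and $g_j$ is strongly convex for $j\notin J$. The matrix $[E_I\ F_J]$ formed from the remaining blocks has full column rank.

**Assumption 3 (Range).** $\mathcal R(F)\subseteq\mathcal R(E)$.

Let $m_{f_i},m_{g_j}\ge0$ be strong convexity constants of the blocks, positive outside $I$ and $J$. Let $D$ be block diagonal, with $m_{f_i}$ times the identity on block $x_i$ and $m_{g_j}/(1+\mu m_{g_j})$ times the identity on block $z_j$. Define
$$
m=\lambda_{\min}\Big(D+\tfrac1\mu[E\ F]^T[E\ F]\Big), \tag{11}
$$
$$
\frac1\nu=\frac1\mu+\frac1{\nu_0},\qquad 
\nu_0=\min_{0\ne\lambda\in\mathcal R(E)}\frac{\sum_i\|E_i^T\lambda\|^2/L_i}{\|\lambda\|^2+\|F^T\lambda\|^2}\ \ge\ \frac{\underline\sigma^2(E)}{(1+\bar\sigma^2(F))\max_iL_i}, \tag{12}
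$$
with $\nu_0=\infty$ if $E=0$. Assumption 2 gives $m>0$. Set
$$
\rho_0=\min(m/2,\ \alpha\nu).
$$

**Theorem 2 (GES).** *Let Assumptions 2 and 3 hold, and let $\alpha,\mu>0$ be arbitrary. Let $\rho$ be the unique root in $(0,\rho_0)$ of*
$$
m(m-2\rho)(\alpha\nu-\rho)=2\rho^3. \tag{13}
$$
*Then every solution satisfies*
$$
\|\psi(t)-\psi^\star\|\le\frac{\sqrt3\,\Lambda}{\rho}\,\mathrm e^{-\rho t}\,\|\psi(0)-\psi^\star\|, \tag{14}
$$
*where $\psi^\star$ is the projection of $\psi(0)$ onto $\Psi^\star$ and $\Lambda$ is a Lipschitz constant of $G$.*

*The root satisfies $\rho>0.63\rho_0$, and $\rho/\rho_0\to1$ both as $\alpha\to0$ and as $\alpha\to\infty$. If $\alpha\le m/(\mu+\nu)$, the exponent $\rho_0=\alpha\nu$ is itself valid.*

*Proof.* See Section V-C.

**Remark 1.** Under Assumptions 2 and 3, Lemma 3 below gives $\beta_\infty\ge m$ and $\beta_d\ge\nu$. By Lemma 1(d), estimate (9) then holds with $\min(m,\alpha\nu)/40$ in the exponent. So the prefactor in (14) can be made absolute at the cost of an absolute factor in the rate.

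**Theorem 3 (Sharpness).** *Consider problems satisfying Assumptions 2 and 3.*

*(a) Given positive $\alpha,\mu,m,\nu$ with $\nu<\mu$, no exponent above $\rho_0$ is valid for all quadratic problems with these constants.*

*(b) If $G$ is affine, every exponent below $\rho_0$ is valid.*

*(c) For every $N\ge1$, there are a smooth strongly convex problem and parameters with $\alpha\nu\ge Nm$ such that some exponent below $\rho_0=m/2$ is not valid.*

*Proof.* See Section V-D.

**Theorem 4 (Necessity).** *Fix $E$, $F$, their partitions, and index sets $I,J$. Consider all problems (1) with these matrices whose blocks outside $I$ and $J$ are strongly convex.*

*If $[E_I\ F_J]$ has full column rank and $\mathcal R(F)\subseteq\mathcal R(E)$, then (5) is GES for all of these problems and all $\alpha,\mu>0$. Otherwise, there is one such problem for which (5) is not LES for any $\alpha,\mu>0$.*

*Proof.* See Section V-E.

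**Theorem 5 (Group lasso).** *Let $\eta\ge0$, $n=(1,1)^T/\sqrt2$, and $x_0=1+\sqrt2\,\eta$. Consider*
$$
\operatorname*{minimize}_{x\in\mathbb R,\ z\in\mathbb R^2}\ \ \tfrac12(x-x_0)^2+\eta\|z\|_1+\|z\|_2\qquad\text{subject to}\quad xn-z=0. \tag{15}
$$
*For all $\alpha,\mu>0$, dynamics (5) have a unique equilibrium. There are solutions starting arbitrarily close to it with $\int_0^\infty\operatorname{dist}(\psi(t))\,\mathrm dt=\infty$.*

*Proof.* See Section VI.

## IV. Related works and discussion

*1) Primal-dual gradient flow dynamics.* The closest work is [1]; see Table 1. Its GES theorem requires $\alpha$ to be below a constant times the square of the primal curvature. It also requires $\mu m_g\le1$, where $m_g$ is the modulus of the strongly convex nonsmooth blocks.

To compare rates, fix $E,F,\mu$. Take one smooth block with constants $m_f\le1\le L$, and nonsmooth blocks that are not strongly convex. Over its whole admissible range of $\alpha$, the exponent in [1] is $O(m_f^3/L^3)$. Theorem 2 gives at least a constant times $\min(m_f,\alpha/L)$.

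**Table 1.** Guarantees for dynamics (5).

| Result | Hypotheses | Parameters | Conclusion |
|---|---|---|---|
| **Theorem 1** | Assumption 1 only | all | exact conditions for GES and semi-GES |
| [1, Thm. 3] | Assumptions 2, 3 | small $\alpha$, $\mu m_g\le1$ | GES |
| **Theorem 2** | Assumptions 2, 3 | all | GES, near-optimal exponent |
| [1, Cor. 1] | $f_i=h_i(A_ix_i)$, polyhedral $g$ | small $\alpha$ | semi-GES |
| **Corollary 2** | $f=h(Ax)$, piecewise linear-quadratic $g$ | all | semi-GES |
| [1, Thm. 4] | one pair $(E,F)$ violating Assumption 3 | | GES fails |
| **Theorem 4** | any pair violating either assumption | all | LES fails for some objective |

Related flows have been analyzed for two-block problems with strongly convex $f$ and a full-row-rank constraint matrix [3], [5]. Smooth problems with linear constraints are treated in [4], [7], and strong convexity is relaxed in [8], [9]. Semi-GES for inequality constraints, and an example without GES, appear in [6]. For quadratic games, [10] studies the dependence of the rate on the time-scale ratio. These works give sufficient conditions for particular problem classes. We are not aware of an earlier characterization of exponential stability for (5).

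*2) Error bounds.* Error bounds are a standard route to linear convergence of discrete-time methods [11]–[14]. Their necessity is known for broad classes of fixed-point iterations [15]. Relations between KKT error bounds and primal and dual growth or error bound conditions are developed in [13], [14], [16]. Parts (a) and (d) of Lemma 1 are quantitative statements of this kind.

The difficulty for (5) is that the distance to $\Psi^\star$ can have zero derivative away from $\Psi^\star$. An error bound therefore gives no instantaneous contraction.

Problem (15) satisfies the hypotheses of [1, Thm. 2 and Cor. 1]. The step that fails for it is the dual error bound [1, Lemma 4], which is taken from [12]. Strict complementarity fails in (15), so there is no conflict with [14].

*3) Lyapunov functions.* The function used for Theorem 1 is built from the saddle envelope [17], evaluated at a reflected point. Correcting the squared distance by a bounded resolvent term follows the idea of linear hypocoercivity [18]. The function used for Theorem 2 extends the mixed potential of Brayton and Moser [19]. For the range $\alpha\le m/(\mu+\nu)$, we reuse the primal-dual gap function of [1] with sharper estimates. Theorem 3(b) is an eigenvalue argument in the style of [20].

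## V. Proof of main results

### A. Proof of Theorem 1: Characterization

**Lemma 1.**

*(a) $\beta_R\ge\kappa_R^2/(4(\kappa_R+\alpha\mu))$.*

*(b) $\kappa_R\ge\kappa_{R'}R'/R$ for $0<R'<R<\infty$.*

*(c) For fixed $\alpha,\mu$, the functions $\|G\|$ and $\operatorname{res}$ bound each other up to positive constants.*

*(d) If $\mathcal P^\star$ is a singleton, then $\frac14\min(\beta_\infty,\alpha\beta_d)\le\kappa_\infty\le2\alpha\beta_d$.*

*Proof.* See Appendix A.

*1) Necessity of the error bound.* Since the speed does not increase,
$$
\operatorname{dist}(\psi(t))\ge\operatorname{dist}(\psi(0))-t\|G(\psi(0))\|.
$$
Hence $T_R\ge1/(2\kappa_R)$. In particular, (7) forces $\kappa_R>0$.

*2) A Lyapunov function.* If $\kappa_R=0$, then (9) is trivial. Otherwise $\gamma=\frac12\min(\kappa_R,\beta_R)$ is positive by Lemma 1(a). Define
$$
S(\phi_1,\phi_2)=\min_{u'}\max_{v'}\Big\{\tfrac1\gamma H(u',v')+\tfrac12\|u'-\phi_1\|^2-\tfrac12\|v'-\phi_2\|^2\Big\}.
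$$
The unique saddle point is $(u',v')=J_\gamma(\phi)$. The objective is $C^1$ and stationary there, and $J_\gamma$ is Lipschitz. So $S$ is $C^1$, with $\nabla S(\phi)=(\phi_1-u',\,v'-\phi_2)$.

For $\psi^\star\in\Psi^\star$, let
$$
U(\psi,\psi^\star)=\|\psi-\psi^\star\|^2+\|u-u^\star\|^2-S(2u^\star-u,\,v),\qquad V(\psi)=\min_{\psi^\star\in\Psi^\star}U(\psi,\psi^\star).
$$
Testing the min-max with $u'=u^\star$ and with $v'=v^\star$ gives
$$
-\tfrac12\|v-v^\star\|^2\le S(2u^\star-u,v)\le\tfrac12\|u-u^\star\|^2.
$$
Thus the minimum defining $V$ is attained, and the minimizers are locally bounded in $\psi$. It follows that $V$ is locally Lipschitz and
$$
\operatorname{dist}^2(\psi)\le V(\psi)\le2\operatorname{dist}^2(u,\mathcal P^\star)+\tfrac32\operatorname{dist}^2(v,\mathcal D^\star). \tag{16}
$$
With $\psi'=(u',v')=J_\gamma(2u^\star-u,v)$, the chain rule gives
$$
\nabla_\psi U=2(\psi-\psi^\star)+(\psi-\psi'),\qquad \nabla_{u^\star}U=-2(u-u'). \tag{17}
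$$

**Lemma 2.** *Let $\operatorname{dist}(\psi)\le R$ and let $\psi^\star$ minimize $U(\psi,\cdot)$. Put*
$$
p=\operatorname{dist}(u,\mathcal P^\star),\qquad \delta=\|v-v'\|,\qquad \Delta=\|u-u^\star\|^2-\|u'-u^\star\|^2 .
$$
*Then $\Delta\le p^2$ and $V(\psi)\le3p^2+5\delta^2$.*

*Proof.* See Appendix B.

*3) Decay.* A solution starting in $\{\operatorname{dist}\le R\}$ stays there. At a given time, freeze a minimizer $\psi^\star$. By (6) and (8),
$$
2\langle G(\psi),\psi-\psi^\star\rangle\ge2H(u,v^\star)\ge2\gamma p^2.
$$
By monotonicity and the identity $G(\psi')=\gamma(2u^\star-u-u',\,v-v')$,
$$
\langle G(\psi),\psi-\psi'\rangle\ge\langle G(\psi'),\psi-\psi'\rangle=\gamma(\delta^2-\Delta).
$$
We have $V\le U(\cdot,\psi^\star)$, with equality at the current point. So (17) and Lemma 2 bound the upper right derivative along the solution:
$$
D^+V\le-2\gamma p^2+\gamma\Delta-\gamma\delta^2\le-\gamma(p^2+\delta^2)\le-\tfrac\gamma5V .
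$$
Together with (16), this proves (9). The upper bound on $T_R$ follows from $2\mathrm e^{-2.1}<1/4$.

Thus (7) holds for some $M,\rho$ exactly when $\kappa_R>0$. Statements (a)–(c) now follow from Lemma 1(b),(c), because changing $\alpha$ replaces the norm by an equivalent one. ∎

### B. Proofs of the corollaries

Corollary 1 follows from (10) and Lemma 1(d).

For Corollary 2, we use the classical argument of [11]. Let $m_h$ be the strong convexity constant of $h$. Since $H-h(Ax)$ is convex-concave,
$$
\langle G(\psi)-G(\psi'),\psi-\psi'\rangle\ge m_h\|A(x-x')\|^2.
$$
Hence $Ax$ takes a single value $\bar s$ on $\Psi^\star$, and $m_h\|Ax-\bar s\|^2\le\|G(\psi)\|\operatorname{dist}(\psi)$.

Let $G_0$ be obtained from $G$ by replacing $\nabla f(x)$ with the constant $A^T\nabla h(\bar s)$. The map $\Phi(\psi)=(G_0(\psi),Ax-\bar s)$ vanishes exactly on $\Psi^\star$. It is Lipschitz and piecewise affine, because $\operatorname{prox}_{\mu g}$ is [21, Prop. 12.30].

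Robinson's theorem [22] gives, for any piecewise affine map with a zero, constants $C,\epsilon>0$ such that $\operatorname{dist}(\psi,\Phi^{-1}(0))\le C\|\Phi(\psi)\|$ whenever $\|\Phi(\psi)\|\le\epsilon$. So on some set $\{\operatorname{dist}\le R\}$,
$$
\operatorname{dist}(\psi)\le C'\big(\|G(\psi)\|+\|Ax-\bar s\|\big)\le C'\Big(\|G(\psi)\|+\sqrt{\|G(\psi)\|\operatorname{dist}(\psi)/m_h}\Big).
$$
Young's inequality yields $\kappa_R>0$, and Theorem 1 applies. If $g$ is quadratic or absent, then $\Phi$ is affine and we may take $R=\infty$. ∎

### C. Proof of Theorem 2: Global exponential stability

*1) Implications of Assumptions 2 and 3.* Feasibility and Assumption 3 give $Ex+Fz-q\in\mathcal R(E)$ for all $(x,z)$. Therefore $H$ does not depend on the component of $\lambda$ in $\mathcal N(E^T)$, and this component is constant along solutions.

Choose an equilibrium $\psi^\star$ that has the same component as $\psi(0)$. Translate it to the origin, and restrict $v$ to the subspace where $\lambda\in\mathcal R(E)$. Estimate (14) will show that the origin is the only equilibrium of the restricted system. Hence $\psi^\star$ is the projection of $\psi(0)$ onto $\Psi^\star$.

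Write $a=\nabla_uH(\psi)$, $b=\nabla_vH(\psi)$, and $\bar\nu=\alpha\nu$, so that $\dot u=-a$ and $\dot v=b$. Define the partial conjugate
$$
\Theta(a',v)=\max_{u'}\{\langle a',u'\rangle-H(u',v)\}.
$$

**Lemma 3.** *The function $H$ is $m$-strongly convex in $u$. For each $a'$, the function $\Theta(a',\cdot)$ is $\bar\nu$-strongly convex with an $\alpha\mu$-Lipschitz gradient. At every point,*
$$
\langle b,v\rangle\le H\le\frac{\|a\|^2}{2m}-\frac{\bar\nu}2\|v\|^2, \tag{18}
$$
$$
\langle a,u\rangle+\langle b,v\rangle\le\frac{\|a\|^2}m-\bar\nu\|v\|^2, \tag{19}
$$
$$
\|u\|^2-\|v\|^2\le\|G\|^2/m^2. \tag{20}
$$

*Proof.* See Appendix C.

*2) Arbitrary time constants.* Let $K=m(m-2\rho)>0$ and
$$
W=\tfrac12\|G\|^2-\rho H+\rho^2\|v\|^2+\tfrac K2\big(\|v\|^2-\|u\|^2\big).
$$
This function is locally Lipschitz along solutions.

Apply the inequality $\langle G(\psi)-G(\psi'),\psi-\psi'\rangle\ge m\|u-u'\|^2$ to $\psi(t+h)$ and $\psi(t)$, divide by $h^2$, and let $h\to0$. This gives $\frac{\mathrm d}{\mathrm dt}\frac12\|G\|^2\le-m\|a\|^2$ almost everywhere.

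Also, $\dot H=\|b\|^2-\|a\|^2$, and the left side of (19) is the derivative of $\frac12(\|v\|^2-\|u\|^2)$. Therefore
$$
\dot W+2\rho W\le\Big(2\rho-m+\frac Km\Big)\|a\|^2+2\rho^2\big(\langle b,v\rangle-H\big)+\big(2\rho^3-K(\bar\nu-\rho)\big)\|v\|^2-K\rho\|u\|^2 .
$$
The first coefficient vanishes by the choice of $K$, and the third vanishes by (13). The second term is nonpositive by (18). Hence $W(t)\le\mathrm e^{-2\rho t}W(0)$.

It remains to compare $W$ with $\|\psi\|^2$. By (18), (20), and $1-K/m^2=2\rho/m$,
$$
2W\ \ge\ \frac\rho m\|G\|^2+2\rho^2\|v\|^2\ \ge\ \rho^2\Big(\frac{\|G\|^2}{m^2}+2\|v\|^2\Big)\ \ge\ \rho^2\|\psi\|^2 .
$$
In the other direction, (18) gives $-H\le\Lambda\|\psi\|^2$. Since $2\rho<m\le\Lambda$ and $2\rho^2+K\le m^2$, we get $2W\le3\Lambda^2\|\psi\|^2$. This proves (14).

On $(0,\rho_0)$, the left side of (13) decreases to zero and the right side increases from zero. So the root exists and is unique. At $0.63\rho_0$, the left side is at least $4(0.37)^2\rho_0^3$, which exceeds $2(0.63)^3\rho_0^3$. Thus $\rho>0.63\rho_0$. Equation (13) also gives $\alpha\nu-\rho=O(\alpha^3)$ as $\alpha\to0$, and $m-2\rho=O(1/\alpha)$ as $\alpha\to\infty$.

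*3) Small time constants.* Let $\Theta_0=\Theta(0,\cdot)$ and $P=H+\Theta_0\ge0$. Along solutions,
$$
\tfrac{\mathrm d}{\mathrm dt}(P+\Theta_0)=-\|a\|^2+\|b+\nabla\Theta_0\|^2-\|\nabla\Theta_0\|^2 .
$$
For any increment $h$, Lemma 3 and concavity give
$$
-\Theta_0(v)-\langle\nabla\Theta_0(v),h\rangle-\tfrac{\alpha\mu}2\|h\|^2\le-\Theta_0(v+h)\le H(u,v+h)\le H(u,v)+\langle b,h\rangle .
$$
Optimizing over $h$ yields $\|b+\nabla\Theta_0\|^2\le2\alpha\mu P$. Strong convexity gives $\|a\|^2\ge2mP$ and $\|\nabla\Theta_0\|^2\ge2\bar\nu\Theta_0$. If $\alpha\le m/(\mu+\nu)$, then
$$
\tfrac{\mathrm d}{\mathrm dt}(P+\Theta_0)\le-2(m-\alpha\mu)P-2\bar\nu\Theta_0\le-2\bar\nu(P+\Theta_0).
$$

The minimizer $\bar u(v)$ of $H(\cdot,v)$ is Lipschitz in $v$ and vanishes at $0$. We have
$$
P+\Theta_0\ge\tfrac m2\|u-\bar u(v)\|^2+\tfrac{\bar\nu}2\|v\|^2.
$$
Moreover, $P+\Theta_0$ has a Lipschitz gradient and its minimum is at the origin. So it is comparable to $\|\psi\|^2$, and the exponent $\bar\nu$ is valid. Since $\nu\le\mu$, we have $\bar\nu\le m/2$ in this range, so $\bar\nu=\rho_0$. ∎

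### D. Proof of Theorem 3: Sharpness

*1) Part (a).* Take two scalar smooth blocks, no $z$-block, and $q=0$. For $h_1=m$ and $h_2\ge m$, set
$$
f_i(x_i)=\tfrac12h_i(1-\nu/\mu)x_i^2,\qquad E=\operatorname{diag}\big(\sqrt{\nu h_1},\sqrt{\nu h_2}\big).
$$
Formulas (11) and (12) return the prescribed $m$ and $\nu$. The dynamics decouple, with characteristic polynomials $s^2+h_is+\alpha\nu h_i$. For $i=1$, some root has real part at least $-m/2$. For $i=2$, one root tends to $-\alpha\nu$ as $h_2\to\infty$.

*2) Part (b).* In the coordinates of Section V-C,
$$
G=\begin{bmatrix}A&B^T\\-B&C\end{bmatrix},\qquad A\succeq mI,\quad C\succeq0 .
$$
An eigenpair $(s,(u,v))$ of this matrix satisfies $u^*Au+v^*Cv=s\|u\|^2+\bar s\|v\|^2$. If $s$ is not real, then $\|u\|=\|v\|$, and hence $\operatorname{Re}s\ge m/2$.

If $s$ is real, then $s>0$ by Theorem 2. For a real eigenvector, (19) becomes
$$
s(1-s/m)\|u\|^2+(\bar\nu-s)\|v\|^2\le0.
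$$
So $s\ge\min(m,\bar\nu)$. Every eigenvalue therefore has real part at least $\rho_0$.

*3) Part (c).* We identify $\mathbb C^n$ with $\mathbb R^{2n}$ and prescribe the gradient of a convex function along a spiral.

**Lemma 4.** *For every $\Omega>0$, there are finitely many numbers $\omega_j\ge\Omega$ and $\delta_j\in\mathbb R$, and a strongly convex function $\varphi$ on $\mathbb C^n$ with a Lipschitz gradient, with the following property. For $s_j=-1+\mathrm i\omega_j$ and $X(t)=(\mathrm e^{s_jt})_{j=1}^n$,*
$$
[\nabla\varphi(X(t))]_j=-\delta_j\bar s_jX_j(t)\qquad\text{for all } t\in\mathbb R.
$$

*Proof.* See Appendix D.

Take $\Omega^2=21N$. Let $\theta\le L_\varphi$ be the strong convexity and Lipschitz constants of $\varphi$. By continuity, $\nabla\varphi(0)=0$.

Choose $\epsilon>0$ with $\epsilon|\delta_j|\le\frac12$ for all $j$ and $\epsilon L_\varphi\le1$. Set
$$
\sigma_j^2=|s_j|^2(1+\epsilon\delta_j),\qquad E=\operatorname{diag}(\sigma_j),\qquad \mu=\frac{2\max_j\sigma_j^2}{\epsilon\theta},\qquad \alpha=1.
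$$
Consider the single block
$$
f(x)=\|x\|^2+\epsilon\varphi(x)-\tfrac1{2\mu}\|Ex\|^2
$$
with the constraint $Ex=0$.

This function is $(2+\epsilon\theta/2)$-strongly convex and has a $3$-Lipschitz gradient. Hence $2<m\le3$. Also $\nu_0\ge\Omega^2/6$ and $\mu\ge\Omega^2$, so $\nu\ge\Omega^2/7\ge Nm$. In particular, $\rho_0=m/2>1$.

The dynamics are
$$
\dot x=-2x-\epsilon\nabla\varphi(x)-E\lambda,\qquad \dot\lambda=Ex,
$$
and the origin is their only equilibrium. The curve $x=X(t)$, $\lambda_j=\sigma_jX_j(t)/s_j$ is a solution, because
$$
-2+\epsilon\delta_j\bar s_j-\sigma_j^2/s_j=-2-\bar s_j=s_j .
$$
Its norm is a positive constant times $\mathrm e^{-t}$. No exponent in $(1,\rho_0]$ is therefore valid. ∎

### E. Proof of Theorem 4: Necessity

The first statement is Theorem 2. For the second, take $q=0$. For a vector $\xi$ of any length, let
$$
\Gamma(\xi)=\sum_l\big(\tfrac12\xi_l^2+\cos\xi_l-1\big).
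$$
This function is convex, has a $2$-Lipschitz gradient, and is positive except at $0$. It satisfies $\|\nabla\Gamma(\xi)\|=O(\|\xi\|^3)$.

We also use the bound $\|\xi-\operatorname{prox}_h(\xi)\|\le\|\nabla h(\xi)\|$ for differentiable convex $h$. It follows from $\xi=\operatorname{prox}_h(\xi+\nabla h(\xi))$ and nonexpansiveness.

*The rank condition fails.* Choose $\xi\ne0$ in $\mathcal N([E\ F])$ supported on the blocks in $I$ and $J$. Use $\Gamma$ on these blocks and $\frac12\|\cdot\|^2$ on the others. Then $\mathcal P^\star=\{0\}$ and $0\in\Psi^\star$. At $\psi=(\epsilon\xi,0)$, we have $\operatorname{dist}(\psi)=\epsilon\|\xi\|$ and $\operatorname{res}=O(\epsilon^3)$.

*The range condition fails.* Choose $\zeta$ with $E^T\zeta=0$ and $F^T\zeta\ne0$. Let $f=\frac12\|x\|^2$, and let $g=\Gamma^*$ be the convex conjugate of $\Gamma$. Then $g$ is finite, separable, and strongly convex, and $\partial g(0)=\operatorname{argmin}\Gamma=\{0\}$. So the origin solves (2), and every solution has $(x,z,y)=0$.

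At $(x,z,y,\lambda)=(0,0,-\epsilon F^T\zeta,\epsilon\zeta)$, the distance to $\Psi^\star$ is of exact order $\epsilon$. However,
$$
\operatorname{res}=\|\operatorname{prox}_g(y)\|=\|y-\operatorname{prox}_\Gamma(y)\|=O(\epsilon^3).
$$

In both cases the error bound fails arbitrarily close to $\Psi^\star$. Theorem 1 rules out LES. ∎

## VI. Example: group lasso

We prove Theorem 5. On the feasible set, the objective of (15) is $\frac12(x-x_0)^2+x_0|x|$. So $x^\star=0$ and $z^\star=0$.

Conditions (2) require $y=\lambda$, $n^Ty=x_0$, and $y\in\partial g(0)$. The set $\partial g(0)$ is the sum of $[-\eta,\eta]^2$ and the unit disc. Its only point with $n^Ty=x_0$ is $x_0n$. Thus the equilibrium is unique.

Near the equilibrium, $\zeta=z+\mu y-\mu\eta(1,1)^T$ is close to $\mu n$. Soft thresholding followed by block shrinkage gives
$$
w=\varepsilon\zeta,\qquad \varepsilon=\max\big(0,\,1-\mu/\|\zeta\|\big)=O(\operatorname{dist}(\psi)).
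$$

Let the subscript $\perp$ denote the component along $(1,-1)^T/\sqrt2$. Put $\Sigma=y_\perp+\lambda_\perp$ and $\Xi=y_\perp-\lambda_\perp$. By (4) and (5),
$$
\dot z_\perp=-\Xi-\frac{2z_\perp-w_\perp}\mu,\qquad \dot\Xi=\alpha(2z_\perp-w_\perp),\qquad \dot\Sigma=-\alpha w_\perp,
$$
where $w_\perp=\varepsilon\big(z_\perp+\frac\mu2(\Sigma+\Xi)\big)$.

For $\varepsilon=0$, the $(z_\perp,\Xi)$ system is linear, with negative trace and positive determinant. Hence there are a positive definite quadratic form $Q(z_\perp,\Xi)$ and constants $c,C>0$ such that
$$
\dot Q\le-cQ+C\varepsilon(Q+\Sigma^2),\qquad \Big|\tfrac{\mathrm d}{\mathrm dt}\Sigma^2\Big|\le C\varepsilon(Q+\Sigma^2).
$$

Start with $Q=0<\Sigma^2$, close enough to the equilibrium that $4C\varepsilon<c$ for all time. This is possible because the distance does not increase. As long as $Q\le\Sigma^2$,
$$
\Sigma^2(t)\ge\Sigma^2(0)\exp\Big(-2C\int_0^t\varepsilon\Big)>0. \tag{21}
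$$
At a first time with $Q=\Sigma^2$, the derivative of $Q-\Sigma^2$ would be at most $(4C\varepsilon-c)Q<0$, which is impossible. So (21) holds for all $t$.

If $\operatorname{dist}(\psi(t))$ were integrable, then $\varepsilon$ would be integrable too. By (21), $\Sigma$ would stay away from zero. Since $\Sigma$ vanishes at the equilibrium, this contradicts integrability of the distance. ∎

## VII. Concluding remarks

Exponential stability of (5) is determined by the KKT system alone. The parameters $\alpha$ and $\mu$ affect the rate but not the type of stability. Under the rank and range conditions, the best worst-case exponent lies between $0.63\rho_0$ and $\rho_0$. It equals $\rho_0$ for $\alpha\le m/(\mu+\nu)$, and its ratio to $\rho_0$ tends to one as $\alpha\to\infty$.

We have not determined its exact value for $\alpha>m/(\mu+\nu)$. Theorem 3(c) shows that this value cannot in general be read off from quadratic problems.

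## Appendix

### A. Proof of Lemma 1

Suppose $\kappa=\kappa_R>0$. Let $\operatorname{dist}(\phi)\le R$, $\phi'=(u',v')=J_\kappa(\phi)$, and $h=\|\phi-\phi'\|$. Nonexpansiveness gives $\operatorname{dist}(\phi')\le R$, so $\operatorname{dist}(\phi')\le\|G(\phi')\|/\kappa=h$. Together with (6), this yields
$$
\operatorname{dist}(\phi)\le2h,\qquad \kappa h^2\le H(\phi_1,v')-H(u',\phi_2). \tag{22}
$$

(a) The claim is trivial if $\kappa_R=0$. Otherwise take $\phi=(u,v^\star)$ and write $H_0=H(u,v^\star)$.

At an optimal multiplier, the first three terms in (3) sum to at least $p^\star$, by (2). Hence
$$
\|\nabla_vH(u,v^\star)\|^2=\alpha\|r\|^2\le2\alpha\mu H_0.
$$
By (22), concavity, and $H(u',v^\star)\ge0$,
$$
\kappa h^2\le H_0+h\sqrt{2\alpha\mu H_0}\le(1+\alpha\mu/\kappa)H_0+\tfrac\kappa2h^2 .
$$
Now use $h\ge\frac12\operatorname{dist}(u,\mathcal P^\star)$.

(b) A solution starting at $\psi$ with $\operatorname{dist}(\psi)>R'$ later reaches distance $R'$. Since the speed does not increase, $\|G(\psi)\|\ge\kappa_{R'}R'$.

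(c) By (4), $G$ is an invertible linear image of the vector $(\nabla f(x)+E^T\lambda,\ y+F^T\lambda,\ r)$. The quantity $\|z-\operatorname{prox}_{\mu g}(z+\mu y)\|$ is nondecreasing in $\mu$, and is nonincreasing after division by $\mu$ [23, Thm. 10.9]. So it lies within a factor $\max(\mu,1/\mu)$ of its value at $\mu=1$.

(d) For the upper bound, assume $\kappa_\infty>0$ and apply (22) to $\phi=(u^\star,v)$. Since $H(u^\star,v')\le0$,
$$
\inf_uH(u,v)\le-\tfrac{\kappa_\infty}4\operatorname{dist}^2(v,\mathcal D^\star).
$$
Thus $\kappa_\infty\le2\alpha\beta_d$.

For the lower bound, let $0<s<\min(\beta_\infty,\alpha\beta_d)$. Translate the projection of $\psi$ onto $\Psi^\star$ to the origin. Then $\operatorname{dist}(v/2,\mathcal D^\star)=\|v\|/2$, so some $\hat u$ satisfies $H(\hat u,v/2)\le-\frac s8\|v\|^2$. Concavity gives
$$
H(\hat u,v)\le2H(\hat u,v/2)-H(\hat u,0)\le-\tfrac s4\|v\|^2-\tfrac s2\|\hat u\|^2 .
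$$
Let $Z^2=2\|u\|^2+2\|\hat u\|^2+\|v\|^2$. Applying (6) with $\psi'=(\hat u,0)$ gives
$$
\|G(\psi)\|\,\|(u-\hat u,v)\|\ge\tfrac s4Z^2.
$$
Both $\|(u-\hat u,v)\|$ and $\|\psi\|$ are at most $Z$. Hence $\|G(\psi)\|\ge\frac s4\|\psi\|$. ∎

### B. Proof of Lemma 2

Translate $\psi^\star$ to the origin, so that $G(\psi')=\gamma(-(u+u'),\,v-v')$. Since $U$ depends on $v^\star$ only through $\|v-v^\star\|^2$, the projection of $v$ onto $\mathcal D^\star$ is $0$.

Let $\bar u$ be the projection of $u$ onto $\mathcal P^\star$. Optimality of $u^\star$ and (17) give $\langle u-u',\bar u\rangle\le0$. Therefore
$$
\Delta=2\langle u-u',u\rangle-\|u-u'\|^2\le2\langle u-u',u-\bar u\rangle-\|u-u'\|^2\le p^2 .
$$

Next we show that $\operatorname{dist}(\psi')\le R$. The projection inequality gives $\langle u-\bar u,\bar u\rangle\ge0$, and hence $\langle u'-\bar u,\bar u\rangle\ge0$. Monotonicity between $\psi'$ and $\bar\psi=(\bar u,0)$ gives
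$$
\langle u+u',u'-\bar u\rangle\le\langle v-v',v'\rangle.
$$
Writing $u+u'=(u-\bar u)+(u'-\bar u)+2\bar u$, we obtain
$$
\|\psi'-\bar\psi\|^2\le\langle v,v'\rangle-\langle u-\bar u,u'-\bar u\rangle\le\|\psi-\bar\psi\|\,\|\psi'-\bar\psi\| .
$$
Thus $\operatorname{dist}(\psi')\le\operatorname{dist}(\psi)\le R$.

Let $\hat v$ be the projection of $v'$ onto $\mathcal D^\star$, and let $\varepsilon=\|v'-\hat v\|$. The error bound at $\psi'$ and $\gamma\le\kappa_R/2$ give
$$
4\varepsilon^2\le\|u+u'\|^2+\delta^2.
$$
Monotonicity between $\psi'$ and $(0,\hat v)$ gives $\langle u+u',u'\rangle\le\delta\varepsilon$. Hence
$$
\|u+u'\|^2=\Delta+2\langle u+u',u'\rangle\le p^2+\delta^2+\varepsilon^2 .
$$
Combining the last two displays yields $3\varepsilon^2\le p^2+2\delta^2$. Therefore
$$
\tfrac32\operatorname{dist}^2(v,\mathcal D^\star)\le3\varepsilon^2+3\delta^2\le p^2+5\delta^2,
$$
and (16) completes the proof. ∎

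### C. Proof of Lemma 3

As a function of $u$, $\mathcal L_\mu$ is the sum of $f$, a shifted Moreau envelope of $g$, the penalty $\frac1{2\mu}\|Ex+Fz-q\|^2$, and an affine term. The envelope of $g_j$ is $m_{g_j}/(1+\mu m_{g_j})$-strongly convex. So $H$ is $m$-strongly convex in $u$.

The maximizer in the definition of $\Theta$ is therefore unique and Lipschitz. Hence $\Theta$ is $C^1$, and $\nabla_v\Theta=-\nabla_vH$ at that maximizer.

Take two points with the same value of $\nabla_uH$, and let $\Delta$ denote differences between them. Put $\xi=(y,\lambda)$ and $\hat\xi=(\hat y,\hat\lambda)$. By (4),
$$
\Delta\nabla f=-E^T\Delta\hat\lambda,\qquad \Delta\hat y=-F^T\Delta\hat\lambda.
$$
Moreover, $\Delta\hat\lambda\in\mathcal R(E)$. Monotonicity of $\partial g$ and cocoercivity of the $\nabla f_i$ give
$$
-\langle\Delta r,\Delta\hat\xi\rangle=\langle\Delta w,\Delta\hat y\rangle+\langle\Delta x,\Delta\nabla f\rangle\ge\sum_i\frac{\|E_i^T\Delta\hat\lambda\|^2}{L_i}\ge\nu_0\|\Delta\hat\xi\|^2 .
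$$
Since $\Delta\xi=\Delta\hat\xi-\Delta r/\mu$, the Cauchy–Schwarz inequality yields
$$
-\langle\Delta r,\Delta\xi\rangle\ge\nu_0\|\Delta\hat\xi\|^2+\|\Delta r\|^2/\mu\ge\nu\|\Delta\xi\|^2 .
$$
With $\xi=\sqrt\alpha\,v$ and $\nabla_vH=\sqrt\alpha\,r$, this proves both claims about $\Theta(a',\cdot)$.

The left inequality in (18) follows from $0\le H(u,0)\le H(u,v)-\langle b,v\rangle$. The right one follows from
$$
H(u,v)-\frac{\|a\|^2}{2m}\le-\Theta(0,v)\le-\frac{\bar\nu}2\|v\|^2.
$$

Next, $H(u',0)\ge\frac m2\|u'\|^2$ implies $\Theta(a,0)\le\|a\|^2/(2m)$. We also have $\Theta(a,v)=\langle a,u\rangle-H$ and $\nabla_v\Theta(a,v)=-b$. Strong convexity of $\Theta(a,\cdot)$ then gives
$$
\frac{\|a\|^2}{2m}\ge\langle a,u\rangle-H+\langle b,v\rangle+\frac{\bar\nu}2\|v\|^2 .
$$
Combining this with the right inequality in (18) proves (19).

Finally, (20) follows from $m\|u\|^2\le\langle G,\psi\rangle\le\frac1{2m}\|G\|^2+\frac m2\|\psi\|^2$. ∎

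### D. Proof of Lemma 4

Let $\mathcal B$ be the Banach space of $C^3$ functions on $\mathbb R$ with finite norm
$$
\|c\|_{\mathcal B}=\max_{0\le i\le3}\ \sup_\tau\frac{|c^{(i)}(\tau)|}{\cosh\tau}.
$$
Since $|\tau|^j/j!\le2\cosh\tau$, the Taylor coefficients of $\omega\mapsto\cos(\omega\,\cdot)$ at any $\omega$ are bounded in $\mathcal B$. So this map is real-analytic.

A bounded linear functional that annihilates $\cos(\omega\,\cdot)$ for all $\omega\ge\Omega$ therefore annihilates the constant function $1$. By the Hahn–Banach theorem, there is a finite sum
$$
c(\tau)=\sum_{j=1}^n\delta_j\cos\omega_j\tau,\qquad \omega_j\ge\Omega,\qquad \|c-1\|_{\mathcal B}\le\tfrac18 .
$$

Put $Y_j(t)=-\delta_j\bar s_jX_j(t)$ and $\chi(t)=\frac12(c(0)+c''(0))\mathrm e^{-2t}$. In the real inner product,
$$
\langle Y(t),X(t+\tau)\rangle=\mathrm e^{-2t-\tau}\big(c(\tau)-c'(\tau)\big).
$$
Consequently,
$$
\chi(t+\tau)-\chi(t)-\langle Y(t),X(t+\tau)-X(t)\rangle=\mathrm e^{-2t-\tau}B(\tau),
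$$
where
$$
B(\tau)=c(0)\cosh\tau-c''(0)\sinh\tau-c(\tau)+c'(\tau).
$$
Since $c$ is even, $B(0)=B'(0)=0$. The bound on $c-1$ gives $B''\ge\frac12\cosh\tau$, so $B\ge\frac12(\cosh\tau-1)$. Thus, for all $t,t'$,
$$
\chi(t')-\chi(t)-\langle Y(t),X(t')-X(t)\rangle\ge\tfrac14\big(\mathrm e^{-t}-\mathrm e^{-t'}\big)^2 .
$$

The speeds of $X$ and $Y$ are at most $C\mathrm e^{-t}$ for some $C$. So their increments are at most $C|\mathrm e^{-t}-\mathrm e^{-t'}|$. Let $\theta=1/(4C^2)$, $\tilde\chi=\chi-\frac\theta2\|X\|^2$, and $\tilde Y=Y-\theta X$. Then, for some $M>0$,
$$
\tilde\chi(t')-\tilde\chi(t)-\langle\tilde Y(t),X(t')-X(t)\rangle\ge\tfrac18\big(\mathrm e^{-t}-\mathrm e^{-t'}\big)^2\ge\tfrac1{2M}\|\tilde Y(t')-\tilde Y(t)\|^2 .
$$

We now use the extension theorem of Azagra and Mudarra [24]. Suppose values $\chi_p$ and vectors $Y_p$ are given on an arbitrary subset of a Hilbert space, and satisfy
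$$
\chi_{p'}-\chi_p-\langle Y_p,p'-p\rangle\ge\tfrac1{2M}\|Y_{p'}-Y_p\|^2
$$
for all pairs of points $p,p'$ in the subset. The theorem states that they are then the values and gradients of a convex function on the whole space with a Lipschitz gradient.

The curve $X$ is injective, so the theorem applies to $(\tilde\chi,\tilde Y)$. Adding $\frac\theta2\|\cdot\|^2$ to the resulting function gives $\varphi$. ∎
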